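\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\dc}{d^c_{\mathrm{GHP}}}
\newcommand{\dl}{d_{\mathrm{GHP}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The topological type of Gromov-Hausdorff-Prokhorov spaces]{The topological type of the Gromov-Hausdorff-Prokhorov spaces of (locally) compact measure spaces}
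\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham, Delmas and Hoscheit proved that the rooted complete locally compact length spaces carrying a locally finite measure form a Polish space for the Gromov-Hausdorff-Prokhorov metric. We identify this space: it is homeomorphic to the Hilbert space $\ell^2$. The same holds for measured compact spaces, boundedly compact spaces and real trees. The main step is a continuous retraction from boundedly compact spaces onto length spaces. We also prove that the space of metric measure spaces with the Gromov-Prokhorov topology is homeomorphic to $\ell^2$, which answers a question of Kazukawa, Nakajima and Shioya.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine, up to homeomorphism, the state spaces used for random measured metric spaces. Their topologies derive from the work of Gromov \cite{Gromov}. They were shown to be Polish by Evans, Pitman and Winter \cite{EPW} for compact real trees, by Greven, Pfaffelhuber and Winter \cite{GPW} for metric measure spaces, and by Miermont \cite{Miermont} for compact spaces with a probability measure. Abraham, Delmas and Hoscheit \cite{ADH} obtained the same conclusion for the set $\K$ of rooted compact spaces with a finite measure, and for the set $\LL$ of rooted complete locally compact length spaces with a locally finite measure. Khezeli \cite{Khezeli} extended it to the set $\M$ of all rooted measured boundedly compact spaces; see also Noda \cite{Noda}.

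Finer topological information is more recent. Ishiki \cite{IshikiC,IshikiT} embedded every compact metrizable space into the Gromov-Hausdorff spaces of geodesic spaces and of trees. Kazukawa, Nakajima and Shioya \cite{KNS1} proved that the space of metric measure spaces is contractible and locally path connected, and they asked in \cite[Question 5.1]{KNS2} whether it is homeomorphic to $\ell^2$ for the box topology. The closest work to ours is the preprint \cite{Ishiki}, in which Ishiki answers a question of Antonyan by proving that the Gromov-Hausdorff space of all compact metric spaces, without root or measure, is homeomorphic to $\ell^2$.

We prove here that $\K$, $\LL$, $\M$ and the space $\T$ of weighted real trees are all homeomorphic to $\ell^2$, and we describe how $\T$ and $\LL$ sit in $\M$. We also answer the question of \cite{KNS2} positively. The Polish property is taken from the papers above. By Toru\'nczyk's theorem \cite{Tor}, most of the remaining work is to prove that these spaces are absolute retracts.

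For $\K$, we borrow the strategy of \cite{Ishiki}: select a measure continuously on each space, use the eigenfunctions of the distance kernel as coordinates (see also \cite{MOS}), and apply Antonyan's theorem \cite{Antonyan} to a product of orthogonal groups. We select the measure by a variational formula, and we obtain an exact retraction in place of approximations. This gives a short argument which handles roots and measures. No result of \cite{Ishiki} is assumed.

The space $\LL$ raises a different problem, because convex combinations of length metrics need not be length metrics. One may thicken a space and take the intrinsic metric, but this metric jumps when two parts of the thickening come into contact. We use the $p$-Vietoris-Rips thickening of Adams, M\'emoli, Moy and Wang \cite{AMMW} with $p=3/2$, and show that no jump occurs when the space has approximate mid-points. Both inequalities $p>1$ and $p<2$ are used.

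Section \ref{sec:main} contains the statements. They are applied to real trees and to metric measure spaces in Section \ref{sec:appl}. Section \ref{sec:K} deals with compact spaces, and Section \ref{sec:L} with locally compact ones.

\section{Main results}
\label{sec:main}

\subsection{Rooted weighted metric spaces}

We keep the notation of \cite{ADH}. A rooted weighted metric space $\cx=(X,d,\emptyset,\mu)$ consists of a metric space, a point $\emptyset\in X$ and a Borel measure which is finite on bounded sets. The measure may vanish and need not have full support. Two such spaces are identified when a bijective isometry matches their roots and measures. We write $|x|=d(\emptyset,x)$, and $\cx^{(s)}$ for the restriction of $\cx$ to the ball $X^{(s)}=\{x;\ |x|\le s\}$. The sets of finite measures and of probability measures on $X$ are denoted by $\cm_f(X)$ and $\cp(X)$.

An \emph{absolute retract} (AR) is a non-empty metrizable space $E$ such that every continuous map from a closed subset of a metric space into $E$ extends continuously to the whole space. A retract of an AR is an AR, and so is a contractible open subset of an AR, see \cite{Hu}.

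\subsection{Compact spaces}

Let $\K$ be the set of compact rooted weighted metric spaces, with the metric:
\[
\dc(\cx,\cx')=\inf\big(d^Z(\emptyset,\emptyset')+d^Z_{\mathrm H}(X,X')+d^Z_{\mathrm P}(\mu,\mu')\big).
\]
Here $X$ and $X'$ are isometrically embedded in an arbitrary Polish metric space $Z$, and $d_{\mathrm H}^Z$, $d_{\mathrm P}^Z$ are the Hausdorff and Prokhorov metrics. The space $\K$ is Polish \cite{ADH}. If $\cx_n\to\cx$ in $\K$, then gluing nearly optimal embeddings along $X$ gives a compact metric space $Z$ in which the sets, the roots and the measures all converge. We say that the convergence is \emph{realized in $Z$}.

\begin{theo}
\label{theo:K}
The space $(\K,\dc)$ is homeomorphic to $\ell^2$.
\end{theo}

\subsection{Locally compact spaces}

Let $\M$ be the set of rooted weighted metric spaces whose closed balls are compact. Let $\LL\subset\M$ be the subset of length spaces and $\T\subset\LL$ the subset of real trees. By the Hopf-Rinow theorem, these are the sets $\LL$ and $\T$ of \cite{ADH}, and their elements are geodesic. We set:
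\[
\dl(\cx,\cy)=\int_0^\infty e^{-s}\Big(1\wedge\dc\big(\cx^{(s)},\cy^{(s)}\big)\Big)\,ds .
\]
We use the following facts from \cite{ADH} and \cite[Sections 3 and 4.2]{Khezeli}. The function $\dl$ is a metric on $\M$ whose topology is Polish. We have $\cx_n\to\cx$ in $\M$ if and only if $\cx_n^{(s)}\to\cx^{(s)}$ in $\K$ for all but countably many $s$. The inclusion $\K\to\M$ is continuous, and $\LL$ and $\T$ are closed in $\M$.

Our main result is the following.

\begin{theo}
\label{theo:L}
The space $(\LL,\dl)$ is homeomorphic to $\ell^2$. So are $(\M,\dl)$ and $(\K\cap\LL,\dc)$.
\end{theo}

It rests on a way of turning any space into a length space.

\begin{theo}
\label{theo:retract}
There is a continuous map $\M\to\LL$ which is the identity on $\LL$.
\end{theo}

Neither the measure nor, in the compact case, the root is essential. For unrooted spaces, the first term in the definition of $\dc$ is dropped.

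\begin{cor}
\label{cor:variants}
The following spaces are homeomorphic to $\ell^2$.
\begin{itemize}
\item[(i)] The subsets defined by $\mu=0$ in $\K$, $\K\cap\LL$, $\K\cap\T$, $\M$, $\LL$ and $\T$, that is, the corresponding pointed Gromov-Hausdorff spaces.
\item[(ii)] The spaces of unrooted compact metric spaces, compact length spaces and compact real trees, each taken with a finite measure, with a probability measure, or without measure.
\end{itemize}
\end{cor}

One of the nine cases in (ii), compact metric spaces without measure, is the theorem of \cite{Ishiki}.

\subsection{Three criteria}

The next three lemmas are proved in Section \ref{sec:criteria}. If $\rho$ is a continuous semi-metric on a compact metrizable space $A$, $q\in A$ and $\mu\in\cm_f(A)$, we denote by $[A,\rho,q,\mu]\in\K$ the quotient by the relation $\rho=0$, with the image root and measure.

\begin{lem}
\label{lem:cv}
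Let $A_n\to A$ be non-empty compact subsets of a compact metric space $Z$, carrying continuous semi-metrics $\rho_n,\rho$, points $q_n\to q$ and weakly convergent finite measures $\mu_n\to\mu$. Assume that $\rho_n(x_n,y_n)\to\rho(x,y)$ whenever $x_n,y_n\in A_n$ converge to $x,y$. Then $[A_n,\rho_n,q_n,\mu_n]\to[A,\rho,q,\mu]$ in $\K$.
\end{lem}

The second lemma is a variant of Hanner's domination theorem, see \cite{Hu}.

\begin{lem}
\label{lem:dom}
Let $E$ be a metric space and $E'$ an AR. Let $\Theta:E\times[2,\infty)\to E'$ and $j:E'\to E$ be continuous. If $j(\Theta(x_n,R_n))\to x$ whenever $x_n\to x$ and $R_n\to\infty$, then $E$ is an AR.
\end{lem}

The third one is an abstract form of the use of large equilateral sets in \cite{Ishiki}.

\begin{lem}
\label{lem:l2}
Let $E$ be a Polish AR with a compatible metric $d$. Let $S_N:E\times(0,1]\to E$, $N\ge1$, be continuous maps such that:
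\begin{itemize}
\item[(i)] $d(S_N(x,t),x)\le t$ for all $N,x,t$;
\item[(ii)] for every compact $K\subset E$ and $t_0\in(0,1]$, the set $S_N(E\times[t_0,1])$ is disjoint from $K$ for all large $N$.
\end{itemize}
Then $E$ is homeomorphic to $\ell^2$.
\end{lem}

\begin{rem}
\label{rem:star}
Let $S_N(\cx,t)$ be obtained by attaching $N$ segments of length $t$ and mass zero to the root of $\cx$. This map is continuous on $\K\times(0,1]$ by Lemma \ref{lem:cv}, and on $\M\times(0,1]$ since $S_N(\cx,t)^{(s)}=S_N(\cx^{(s)},t\wedge s)$. Property (i) is clear in both cases. Property (ii) holds because, along a convergent sequence, the $t_0$-separated subsets of the unit balls have bounded cardinality. Hence a Polish subspace of $\K$ or $\M$ which is stable under the maps $S_N$ is homeomorphic to $\ell^2$ as soon as it is an AR.
\end{rem}

\section{Application to real trees and metric measure spaces}
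\label{sec:appl}

\subsection{Real trees}

\begin{cor}
\label{cor:T}
The spaces $(\K\cap\T,\dc)$ and $(\T,\dl)$ are homeomorphic to $\ell^2$. Moreover, there is a homeomorphism from $\M$ onto $\ell^2\times\ell^2\times\ell^2$ which maps $\LL$ onto $\ell^2\times\ell^2\times\{0\}$ and $\T$ onto $\ell^2\times\{0\}\times\{0\}$.
\end{cor}

\begin{proof}
We use Gromov's tree approximation \cite{GromovH}. For $\cx\in\K\cap\LL$, set:
\[
b(x,y)=\sup_\gamma\min_t|\gamma_t|,\qquad \rho(x,y)=|x|+|y|-2b(x,y),
\]
where $\gamma$ ranges over the continuous paths from $x$ to $y$. We have $b(x,y)\le|x|\wedge|y|$ and $b(x,z)\ge b(x,y)\wedge b(y,z)$. Taking a geodesic for $\gamma$ gives $\rho\le d$, with equality if $X$ is a tree. Thus $\rho$ is a continuous semi-metric whose Gromov product at the root is $b$. The space $[X,\rho,\emptyset,\mu]$ is connected and $0$-hyperbolic, so it is a real tree.

Let $\cx_n\to\cx$ in $\K\cap\LL$ be realized in $Z$. A path in $X$ can be transferred to $X_n$, and conversely, with a uniform error $O(d^Z_{\mathrm H}(X_n,X))$: discretize it, move the points and join them by geodesics. Hence $b_n(x_n,y_n)\to b(x,y)$ when $x_n\to x$ and $y_n\to y$. By Lemma \ref{lem:cv}, we have defined a retraction of $\K\cap\LL$ onto $\K\cap\T$. The latter is therefore an AR by Theorem \ref{theo:L}.

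For $\cx\in\T$ and $R\ge2$, let $\Theta(\cx,R)\in\K\cap\T$ be the tree $X^{(R)}$ with the measure $(1\wedge(R-|x|)_+)\,\mu(dx)$. For any $s\ge R$, it is the quotient of $X^{(s)}$ by the semi-metric:
\[
(|x|\wedge R)+(|y|\wedge R)-\big((|x|+|y|-d(x,y))\wedge 2R\big).
\]
So $\Theta$ is continuous by Lemma \ref{lem:cv}. It leaves the ball of radius $R-1$ unchanged, and Lemma \ref{lem:dom} shows that $\T$ is an AR. The first assertion follows from Remark \ref{rem:star}.

Recall that a closed subset of $\ell^2$ is a $Z$-set if continuous maps from the Hilbert cube can be uniformly approximated by maps avoiding it, and that any homeomorphism between $Z$-sets extends to a homeomorphism of $\ell^2$, see \cite{Anderson}. Attaching a small circle to the root shows that $\T$ is a $Z$-set in $\LL$. Attaching a small two-point space shows that $\LL$ is a $Z$-set in $\M$. As $\ell^2\times\{0\}$ is a $Z$-set in $\ell^2\times\ell^2$, two successive extensions of a homeomorphism $\T\to\ell^2$ give the second assertion.
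\end{proof}

\subsection{Metric measure spaces}

Let $\X$ be the set of complete separable metric spaces with a probability measure of full support, up to measure-preserving isometry. It is Polish for the Gromov-Prokhorov metric $\inf d^Z_{\mathrm P}(\mu,\mu')$. A sequence converges if and only if the measures converge weakly after isometric embedding in a common Polish metric space, and if and only if, for each $k$, the matrices of distances between $k$ independent samples converge in law \cite{GPW}. This topology is also that of Gromov's box metric \cite{Lohr}.

\begin{theo}
\label{theo:X}
The space $\X$ is homeomorphic to $\ell^2$.
\end{theo}

\begin{proof}
The set $\K_1=\{\cx\in\K;\ \mu(X)=1\}$ is an AR, since $\K$ retracts onto it by:
\begin{equation}
\label{eq:proba}
\mu\mapsto\frac{\mu+(1-\mu(X))_+\,\delta_\emptyset}{1\vee\mu(X)}\cdot
\end{equation}
Let $j:\K_1\to\X$ be the continuous map which forgets the root and keeps the support of the measure. For $\cx=(X,d,\mu)\in\X$ and $p\ge2$, let $\Lambda_p(X)$ be the set of $1$-Lipschitz functions $X\to[0,p]$. It is compact and metrizable for pointwise convergence. With $\iota_p(x)=d(x,\cdot)\wedge p$, we set:
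\[
\Theta(\cx,p)=\big[\Lambda_p(X),\ \|\cdot-\cdot\|_{L^p(\mu)},\ 0,\ (\iota_p)_*\mu\big]\in\K_1 .
\]
Let $\cx_n\to\cx$, with $\mu_n\to\mu$ in a Polish metric space $Z$. Since Lipschitz functions extend, we may replace $X_n$ and $X$ by $Z$ in the definition of $\Theta$.

Assume first that $p_n\to p<\infty$. Then $\Lambda_{p_n}(Z)\to\Lambda_p(Z)$ inside $\Lambda_{\sup p_n}(Z)$, and $(\iota_{p_n})_*\mu_n\to(\iota_p)_*\mu$. If $f_n\to f$ and $g_n\to g$ in this space, the convergence is uniform on compact sets, and tightness gives $\|f_n-g_n\|_{L^{p_n}(\mu_n)}\to\|f-g\|_{L^p(\mu)}$. By Lemma \ref{lem:cv}, $\Theta$ is continuous.

Assume now that $p_n\to\infty$. Let $x_n\to x$ and $y_n\to y$, with $x$ in the support of $\mu$. Let $V$ be the open ball with center $x$ and radius $\theta>0$. For large $n$:
\[
(d(x_n,y_n)-3\theta)\,\mu_n(V)^{1/p_n}\le\|\iota_{p_n}(x_n)-\iota_{p_n}(y_n)\|_{L^{p_n}(\mu_n)}\le d(x_n,y_n).
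\]
As $\liminf\mu_n(V)>0$ and $\theta$ is arbitrary, the middle term tends to $d(x,y)$. By Skorokhod's representation theorem the distance matrices converge in law, so $j(\Theta(\cx_n,p_n))\to\cx$. By Lemma \ref{lem:dom}, $\X$ is an AR.

Finally, let $S_N(\cx,t)$ be $X\times\{1,\dots,N\}$, with the metric $d(x,x')+t\mathbf 1_{i\ne i'}$ and the product of $\mu$ with the uniform probability. This map is continuous and satisfies (i) of Lemma \ref{lem:l2}. The function $\cx\mapsto\iint(t_0-d)_+\,d\mu\,d\mu$ is continuous and positive on $\X$, and is at most $1/N$ on $S_N(\X\times[t_0,1])$. This gives (ii).
\end{proof}

\section{The topological type for compact metric spaces}
\label{sec:K}

\subsection{Proof of the three criteria}
\label{sec:criteria}

\begin{proof}[Proof of Lemma \ref{lem:cv}]
Choose $\epsilon_n\to0$ strictly larger than $d^Z(q_n,q)$, $d^Z_{\mathrm H}(A_n,A)$ and $d^Z_{\mathrm P}(\mu_n,\mu)$. Let $C_n=\{(x',x)\in A_n\times A;\ d^Z(x',x)<\epsilon_n\}$. By compactness:
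\[
\theta_n=\epsilon_n+\sup\{|\rho_n(x',y')-\rho(x,y)|;\ (x',x),(y',y)\in C_n\}\longrightarrow0 .
\]
Extend $\rho_n$ and $\rho$ to a semi-metric on $A_n\sqcup A$ by putting $y'\in A_n$ and $y\in A$ at distance $\inf_{(x',x)\in C_n}(\rho_n(y',x')+\theta_n+\rho(x,y))$. Pairs in $C_n$ are then at distance $\theta_n$. So each of the three terms in the definition of $\dc$ is at most $\theta_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Let $A\ne\varnothing$ be closed in a metric space $Z$, and let $f:A\to E$ be continuous. Extend $(y,t)\mapsto\Theta(f(y),2/t)$ from $A\times(0,1]$ to $Z\times(0,1]$, and compose with $j$ to get $h:Z\times(0,1]\to E$. The set
\[
O=\{(z,t);\ d(z,y)<t\text{ and }d(h(z,t),h(y,t))<t\text{ for some }y\in A\}
\]
is open and contains $A\times(0,1]$. The sets $V_k=\{z;\ \{z\}\times[2^{-k},1]\subset O\}$, $k\ge1$, are open and decrease to $A$. Choose continuous functions $u_k:Z\to[0,1]$ which vanish exactly on $A$ and equal $1$ outside $V_k$, and let $\tau=\sum_k2^{-k}u_k$. We have $\tau\ge2^{-k}$ on $V_k\setminus V_{k+1}$, so $(z,\tau(z))\in O$ for all $z\in V_1\setminus A$.

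Extend $f$ by $h(z,\tau(z))$ for $z\notin A$. If $z_n\notin A$ tends to $y\in A$, then $\tau(z_n)\to0$, and there are $y_n\to y$ in $A$ such that $h(z_n,\tau(z_n))$ is at distance $o(1)$ from $h(y_n,\tau(z_n))$. The latter tends to $f(y)$ by assumption. The extension is thus continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:l2}]
Toru\'nczyk's theorem \cite{Tor} states that a Polish AR $E$ is homeomorphic to $\ell^2$ if the following holds. For every open cover $\mathcal U$ and all continuous maps $f_n:[0,1]^\N\to E$, $n\in\N$, there are continuous maps $g_n$, $\mathcal U$-close to $f_n$, whose images form a discrete family.

Choose a continuous $\epsilon:E\to(0,1]$ such that the closed ball with center $x$ and radius $\epsilon(x)$ always lies in a member of $\mathcal U$. Set $g_n=S_{N_n}(f_n,\epsilon\circ f_n)$. As $\epsilon\circ f_n$ has a positive minimum, (ii) allows us to choose $N_n\ge n$ inductively so that the compact images of the $g_n$ are pairwise disjoint.

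It remains to see that these images form a locally finite family. Otherwise $g_{n_k}(z_k)\to y$ for some $n_k\to\infty$ and some $z_k$, $y$. Apply (ii) to the compact set made of this sequence and its limit: we get $\epsilon(f_{n_k}(z_k))\to0$. By (i), $f_{n_k}(z_k)\to y$. Hence $\epsilon(y)=0$, which is absurd.
\end{proof}

\subsection{A canonical measure}

The following statement is due to Ishiki \cite{Ishiki}. We give a different proof, inspired by Day's strictly convex norm on $c_0$.

\begin{lem}
\label{lem:measure}
One can assign to every non-empty compact metric space $X$ a measure $m_X\in\cp(X)$ of full support, compatibly with bijective isometries, so that $m_{X_k}\to m_X$ weakly whenever $X_k\to X$ in a compact metric space $Z$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the compact set of $1$-Lipschitz functions $X\to[0,1]$. For $f\in\Lambda^N$ and $m\in\cp(X)$, set:
\[
e(f)=\max_{g\in\Lambda}\min_{i\le N}\sup_X|g-f_i|,\qquad
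J_N(m)=\max_{f\in\Lambda^N}\Big(\frac1{N^2}\sum_{i=1}^Nm(f_i)^2-e(f)\Big).
\]
The functions $J_N$ are convex and $|J_N|\le1$. We claim that $J=\sum_N2^{-N}J_N$ is strictly convex. Let $m\pm v\in\cp(X)$ with $v\ne0$, and pick $g\in\Lambda$ with $v(g)\ne0$. A maximizer $f$ for $J_N(m)$ satisfies $e(f)\le\min_{\Lambda^N}e+1/N$, which tends to $0$. For large $N$, some $v(f_i)$ is therefore non-zero, and the claim follows from:
\[
\frac{J_N(m+v)+J_N(m-v)}2\ge J_N(m)+\frac1{N^2}\sum_iv(f_i)^2>J_N(m).
\]

For $i\ge1$, the function $P_i(m)=\min_{x\in X}\int(1-i\,d(x,y))_+\,m(dy)$ is concave. So $J-lP_i$ has a unique minimizer $m_{i,l}$ in $\cp(X)$. We set $m_X=\sum_{i,l\ge1}2^{-i-l}m_{i,l}$. Since $J$ is bounded and $P_i$ is positive at measures of full support, $P_i(m_{i,l})>0$ for large $l$. Thus $m_X$ charges every ball of radius $1/i$, for every $i$.

If $X\subset Z$, we may take for $\Lambda$ the $1$-Lipschitz functions $Z\to[0,1]$ without changing $J_N$. This shows that $J$, like $P_i$, is jointly continuous in $(X,m)$. If $X_k\to X$, then $\cp(X_k)\to\cp(X)$ in the Hausdorff sense, so every limit point of minimizers is a minimizer. By uniqueness each $m_{i,l}$ converges, and so does their weighted sum.
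\end{proof}

\subsection{Frames}

Let $Q$ be the product over $n\ge1$ of the closed balls of radius $2^{-n}$ centered at $0$ in $\R^n$. It is a compact convex subset of the Hilbert sum of the spaces $\R^n$, whose norm we denote by $\|\cdot\|$. The compact group $G=\prod_nO(n)$ acts isometrically on $Q$.

For a compact metric space $X$, consider the compact self-adjoint operator on $L^2(m_X)$:
\[
T_Xf(x)=\int d(x,y)f(y)\,m_X(dy).
\]
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the moduli of its non-zero eigenvalues, with multiplicity, completed by zeros if necessary. Let $c_n=\sigma_n-\sigma_{n+1}$. If $c_n=0$, we set $\psi_n=0$. If $c_n>0$, the eigenfunctions with eigenvalues of modulus at least $\sigma_n$ span an $n$-dimensional space $E_n$ of continuous functions. We then choose an orthonormal basis $(u_1,\dots,u_n)$ of $E_n$ and set $\psi_n=c_n^2(u_1,\dots,u_n)$. Bessel's inequality for $d(x,\cdot)$ gives $\sigma_n^2\sum_iu_i(x)^2\le(\diam X)^2$, hence:
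\begin{equation}
\label{eq:bessel}
\|\psi_n(x)\|\le c_n\diam X .
\end{equation}
We call the continuous map $\phi=\big(2^{-n}\psi_n/(1+\|\psi_n\|)\big)_{n\ge1}$ from $X$ to $Q$ a \emph{frame} of $X$. The frames of $X$ form a single $G$-orbit.

\begin{lem}
\label{lem:frame}
Every frame $\phi$ of $X$ is injective. If $X_k\to X$ in a compact metric space $Z$, there are frames $\phi^k$ of $X_k$ such that $\phi^k(x_k)\to\phi(x)$ whenever $x_k\in X_k$ tends to $x$.
\end{lem}

\begin{proof}
If $\phi(x)=\phi(y)$, all eigenfunctions with non-zero eigenvalue agree at $x$ and $y$. Since $T_X$ is bounded from $L^2(m_X)$ to $C(X)$ and $m_X$ has full support, $T_Xf(x)=T_Xf(y)$ for every $f$. So $d(x,\cdot)=d(y,\cdot)$, and $x=y$.

Let $\xi_k\to\xi$ be almost surely convergent random variables on a probability space $\Omega$, with laws $m_{X_k}$ and $m_X$. Define $U_k:L^2(\Omega)\to C(Z)$ and $T_k:L^2(\Omega)\to L^2(\Omega)$ by:
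\[
U_kf(z)=\mathbb E[d(z,\xi_k)f],\qquad T_kf=(U_kf)(\xi_k),
\]
and define $U$ and $T$ likewise from $\xi$. If we identify $L^2(m_{X_k})$ with the functions of $\xi_k$, then $T_k$ is the orthogonal sum of $T_{X_k}$ and $0$. We have $U_k\to U$ and $T_k\to T$ in operator norm. In particular $\sigma_n(X_k)\to\sigma_n(X)$.

Fix $n$. If $c_n(X)=0$, then $\psi_n^k\to0$ uniformly by \eqref{eq:bessel}. Otherwise, choose a continuous function $\chi$ on $\R$, equal to $0$ near $\{|\lambda|\le\sigma_{n+1}(X)\}$ and to $1$ near $\{|\lambda|\ge\sigma_n(X)\}$. For large $k$, $\chi(T_k)$ is the orthogonal projection onto $E_n(X_k)$, and it converges in norm to $\chi(T)$. Projecting the basis $(u_i)$ used in $\phi$ and applying the Gram-Schmidt process gives orthonormal bases $(u_i^k)$ of $E_n(X_k)$, with $u_i^k\to u_i$ in $L^2(\Omega)$. Let $\chi_1(\lambda)=\chi(\lambda)/\lambda$. The continuous version of $u_i^k$ is the restriction to $X_k$ of $U_k\chi_1(T_k)u_i^k$, which converges uniformly on $Z$ to $U\chi_1(T)u_i$. This proves the convergence of each component of $\phi^k$, which is enough in $Q$.
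\end{proof}

\subsection{Proof of Theorem \ref{theo:K}}
\label{sec:proofK}

By Remark \ref{rem:star}, it is enough to prove that $\K$ is an AR. Let:
\[
\cc=C(Q)\times C(Q^2)\times Q\times\cm_f(Q).
\]
We endow $\cm_f(Q)$ with the norm dual to the bounded Lipschitz functions, for which it is complete and has the weak topology. Then $\cc$ is a closed convex invariant subset of a separable Banach space on which $G$ acts continuously by linear isometries. Such a set is a $G$-AR: an equivariant map into $\cc$ is extended by Dugundji's theorem \cite{Hu} and then averaged over $G$. Antonyan's theorem \cite{Antonyan} states that the orbit space of a metrizable $G$-AR is an AR when $G$ is a compact metrizable group. Thus $\cc/G$ is an AR. We shall construct continuous maps $\K\to\cc/G\to\K$ whose composition is the identity.

For a non-empty compact $A\subset Q$, we write $d_A=\dist(\cdot,A)\in C(Q)$. Notice that $\|d_A-d_{A'}\|_\infty=d_{\mathrm H}(A,A')$.

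\subsubsection{From $\K$ to $\cc/G$}

Let $\cx\in\K$, let $\phi$ be a frame of $X$, and let $A=\phi(X)$. Define $\kappa$ on $A^2$ by $\kappa(\phi(x),\phi(y))=d(x,y)$, and on $Q^2\setminus A^2$ by Hausdorff's extension formula:
\[
\kappa(u)=\min_{v\in A^2}\Big(\kappa(v)+\frac{\|u-v\|}{\dist(u,A^2)}-1\Big).
\]
We send $\cx$ to the orbit of $(d_A,\kappa,\phi(\emptyset),\phi_*\mu)$, which does not depend on $\phi$.

Let $\cx_k\to\cx$ be realized in $Z$, with frames as in Lemma \ref{lem:frame}. The sets $A_k$, the roots and the measures converge in $Q$. Let us check that $\kappa_k(u_k)\to\kappa(u)$ if $u_k\to u$. When $u_k\in A_k^2$, this follows from the injectivity of $\phi$ and the compactness of $Z$. The case $u\notin A^2$ then follows from the formula. Finally, let $u\in A^2$ and $u_k\notin A_k^2$. If $v_k$ is a minimizer in the formula and $v_k'$ is a point of $A_k^2$ nearest to $u_k$, then:
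\[
\kappa_k(v_k)\le\kappa_k(u_k)\le\kappa_k(v_k'),\qquad\|u_k-v_k\|\le(1+\diam X_k)\dist(u_k,A_k^2).
\]
Both $v_k$ and $v_k'$ tend to $u$, so $\kappa_k(u_k)\to\kappa(u)$ again. This proves that $\kappa$ is continuous (take a constant sequence) and that $\kappa_k\to\kappa$ uniformly. Our map is thus well defined and continuous.

\subsubsection{Recovering a set from a function}

For $h\in C(Q)$, we set:
\[
\tau(h)=\min_A\|h-d_A\|_\infty,\qquad g_h(y)=\min_{x\in Q}\big(\|x-y\|+4h(x)\big),
\]
where $A$ ranges over the non-empty compact subsets of $Q$, and $A(h)=\{g_h\le8\tau(h)\}$. Both $\tau(h)$ and $g_h$ depend continuously on $h$. If $A$ attains $\tau=\tau(h)$, then:
\begin{equation}
\label{eq:gh}
|g_h-d_A|\le4\tau,\qquad\text{so that}\qquad A\subset A(h)\subset\{d_A\le12\tau\}.
\end{equation}
Hence $A(d_A)=A$ and $\|d_{A(h)}-h\|_\infty\le13\tau(h)$. In particular $h\mapsto A(h)$ is continuous at every $h$ with $\tau(h)=0$.

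To get continuity where $\tau>0$, it suffices to show that any $y$ with $g_h(y)=8\tau$ is a limit of points at which $g_h<8\tau$. Let $x$ attain the minimum in $g_h(y)$. If $x=y$, then $h(y)=2\tau$, so $d_A(y)\le3\tau$, and $g_h(y)\le7\tau$ by \eqref{eq:gh}, a contradiction. So $x\ne y$, and $g_h<8\tau$ on the segment $[x,y)$.

\subsubsection{From $\cc/G$ to $\K$}

Given $(h,\kappa,q,\nu)\in\cc$, let $A=A(h)$ and $s=(\int d_A\,d\nu)^{1/2}$. We set:
\[
A'=\{d_A\le s\}\cup\{q\},\quad\nu'=(1-d_A/s)_+\,\nu,\quad\rho(x,y)=\max_{z\in A'}|\kappa(x,z)-\kappa(y,z)|,
\]
with $\nu'=\nu$ if $s=0$. The set $A'$ depends continuously on the data, because $Q$ is convex. The measure $\nu'$ is carried by $A'$. It also depends continuously on the data, including at $s=0$, because $\nu-\nu'$ has mass at most $s$. By Lemma \ref{lem:cv}, the map $(h,\kappa,q,\nu)\mapsto[A',\rho,q,\nu']$ is continuous. It is $G$-invariant, so it induces a continuous map $\cc/G\to\K$.

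For the data coming from $\cx\in\K$, we have $s=0$, $A'=\phi(X)$, $\nu'=\phi_*\mu$ and $\rho(\phi(x),\phi(y))=d(x,y)$. We thus recover $\cx$, and the theorem is proved. \qed

\section{Extension to locally compact length spaces}
\label{sec:L}

\subsection{First results}

For $\cx\in\M$ and $R\ge2$, let $h(x)=(R-|x|)_+$. Add to $X$ a point $\partial$, with $h(\partial)=0$ and $d(x,\partial)=\infty$ for $x\in X$. Since $h$ is $1$-Lipschitz, $d(x,y)\wedge(h(x)+h(y))$ is a semi-metric on $X\cup\{\partial\}$. In this section, $\Theta(\cx,R)$ denotes the quotient space, with root $\emptyset$ and measure $(1\wedge h)\mu$.

\begin{lem}
\label{lem:M}
The map $\Theta:\M\times[2,\infty)\to\K$ is continuous, and $\Theta(\cx,R)^{(R/2)}=\cx^{(R/2)}$. The space $\M$ is an AR.
\end{lem}

\begin{proof}
For $s\ge R$ we have $\Theta(\cx,R)=\Theta(\cx^{(s)},R)$. So this space is compact, and continuity follows from Lemma \ref{lem:cv}. The new distance from the root to $x$ is $|x|\wedge R$. On $X^{(R/2)}$ we have $h\ge R/2\ge1$, so neither the metric nor the measure is changed there. Lemma \ref{lem:dom} now applies with the inclusion $j:\K\to\M$.
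\end{proof}

\subsection{Construction of a length space}

Let $\cx\in\K$ and $a,r>0$. We say that $(\cx,a,r)$ is \emph{admissible} if for all $x,y\in X^{(2r)}$ there is $z\in X$ with:
\begin{equation}
\label{eq:mid}
d(x,z)\vee d(y,z)\le\frac{d(x,y)}2+\frac a5\cdot
\end{equation}
For a signed measure $v$ of total mass zero, let $\|v\|$ be the supremum of $v(f)$ over the $1$-Lipschitz functions $f$. This norm induces the weak topology on $\cp(X)$, and it does not change if $X$ is embedded in a larger space. For signed measures $\alpha,\beta$, we set:
\[
B(\alpha,\beta)=\iint d(x,y)^{3/2}\,\alpha(dx)\beta(dy),\qquad F(\alpha)=B(\alpha,\alpha),\qquad H(\alpha)=\int|x|\,\alpha(dx).
\]
With $c=a^{3/2}$, let:
\[
W=\{\alpha\in\cp(X);\ F(\alpha)\le c,\ H(\alpha)<r\},\qquad W^\circ=\{\alpha\in W;\ F(\alpha)<c\}.
\]
The set $W^\circ$ is open in $\cp(X)$. The \emph{cost} of a Lipschitz path $\gamma$ in $W$, with metric speed $|\dot\gamma_t|$ for $\|\cdot\|$, is:
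\[
\ell(\gamma)=\int w(\gamma_t)\,|\dot\gamma_t|\,dt,\qquad\text{where}\quad w=1\vee\frac1{r-H}\cdot
\]
Let $D(\alpha,\beta)\in[0,\infty]$ be the infimum of the costs of such paths from $\alpha$ to $\beta$. Since $H$ is $1$-Lipschitz:
\begin{equation}
\label{eq:D}
D(\alpha,\beta)\ge\|\alpha-\beta\|,\qquad D(\alpha,\beta)\ge\Big|\log\frac{r-H(\alpha)}{r-H(\beta)}\Big|.
\end{equation}
We define $\Gamma(\cx,a,r)$ as the set $\{\alpha\in W;\ D(\delta_\emptyset,\alpha)<\infty\}$, with the metric $D$, the root $\delta_\emptyset$, and the restriction of the image of $\mu$ by $x\mapsto\delta_x$.

\begin{prop}
\label{prop:Gamma}
The map $\Gamma$ is continuous from the set of admissible triples to $\LL$.
\end{prop}

We start with an elementary observation. If $F(\alpha)\le c$ and $B(\alpha,\delta_z)\le c$, then for $t\in[0,1]$:
\begin{equation}
\label{eq:seg}
F((1-t)\alpha+t\delta_z)=(1-t)^2F(\alpha)+2t(1-t)B(\alpha,\delta_z)\le(1-t^2)c .
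\end{equation}
Such a point $z$ exists for every $\alpha\in W$, because $\int B(\alpha,\delta_z)\,\alpha(dz)=F(\alpha)$. In particular, $W^\circ$ is dense in $W$.

The next lemma is the key to the construction. It says that the critical points of $F$ at level $c$ have index at least two.

\begin{lem}
\label{lem:index}
Let $(\cx,a,r)$ be admissible and $\alpha\in W$. One of the following holds.
\begin{itemize}
\item[(a)] There is $z\in X$ with $B(\alpha,\delta_z)<c$.
\item[(b)] There are Lipschitz functions $g_1,g_2$ on $X$ such that, with $v_i(\beta)=(g_i-\beta(g_i))\beta$, the matrix $\big(B(v_i(\alpha),v_j(\alpha))\big)_{1\le i,j\le2}$ is negative definite, and $B(\alpha,v_i(\alpha))=0$ for $i=1,2$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that (a) fails. The continuous function $z\mapsto B(\alpha,\delta_z)$ is at least $c$ and its $\alpha$-integral is at most $c$. So it equals $c$ on the support of $\alpha$. This gives $B(\alpha,v_i(\alpha))=0$ for any choice of $g_i$, and shows that the support is not a single point.

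Suppose that the support is $\{x,y\}$. Then $\alpha(\{x\})d(x,y)^{3/2}=\alpha(\{y\})d(x,y)^{3/2}=c$. Both masses equal $1/2$, $d(x,y)=2^{2/3}a$, and $|x|+|y|=2H(\alpha)<2r$. By \eqref{eq:mid}, some $z$ is within $(2^{-1/3}+1/5)a<a$ of both $x$ and $y$. Then (a) holds, a contradiction.

The support thus contains three distinct points $x_0,x_1,x_2$. The numbers $d(x_i,x_j)^{3/4}$ satisfy the strict triangle inequalities, so they are the side lengths of a non-degenerate Euclidean triangle $p_0p_1p_2$. For $(t_0,t_1,t_2)\ne0$ with $\sum_it_i=0$, we get:
\[
F\Big(\sum_it_i\delta_{x_i}\Big)=\sum_{i,j}t_it_j|p_i-p_j|^2=-2\Big|\sum_it_ip_i\Big|^2<0 .
\]
This negative definiteness persists when each $\delta_{x_i}$ is replaced by a probability measure $f_i\alpha$, with $f_i$ Lipschitz and supported close enough to $x_i$. Take $g_i=f_i-f_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Gamma}}

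Let $(\cx_n,a_n,r_n)\to(\cx,a,r)$, all these triples being admissible, and realize the convergence in a compact space $Z$. Objects attached to the $n$-th triple carry the index $n$. We have $\cp(X_n)\to\cp(X)$ in $\cp(Z)$ and $H_n\to H$ uniformly, while $B$ does not depend on $n$. Consequently:
\begin{itemize}
\item[($*$)] If a possibly degenerate segment $[\lambda,\lambda']$ lies in $W^\circ$, and $\lambda_n,\lambda_n'\in\cp(X_n)$ tend to $\lambda,\lambda'$, then $[\lambda_n,\lambda_n']\subset W_n^\circ$ for large $n$, and its cost tends to that of $[\lambda,\lambda']$.
\end{itemize}
Everything below also applies to subsequences and to the constant sequence $(\cx,a,r)$.

\subsubsection{Joining nearby points}

\begin{lem}
\label{lem:local}
Let $\alpha_n,\beta_n\in W_n$ converge to the same point $\alpha\in W$. For large $n$, they are joined by a polygonal path which lies in $W_n^\circ$, except possibly for its endpoints, and whose cost tends to $0$.
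\end{lem}

\begin{proof}
It suffices to find, for each small $s>0$, such paths of cost at most $Cs$ for large $n$, with $C$ independent of $s$. Our paths stay near $\alpha$, so the constraint $H_n<r_n$ holds and the weights $w_n$ are bounded.

In case (a) of Lemma \ref{lem:index}, choose $z_n\in X_n$ tending to $z$. For large $n$, by \eqref{eq:seg}, the segment from $\alpha_n$ to $(1-s)\alpha_n+s\delta_{z_n}$ lies in $W_n^\circ$ except possibly for $\alpha_n$. The same holds for $\beta_n$. The two new endpoints converge to $(1-s)\alpha+s\delta_z\in W^\circ$, and we join them using ($*$).

In case (b), extend $g_1,g_2$ to Lipschitz functions on $Z$. For small $s$, the measures $\alpha_n\pm sv_1(\alpha_n)$ belong to $\cp(X_n)$. For large $n$, we have $F(v_1(\alpha_n))<0$. Choose the sign so that $\pm B(\alpha_n,v_1(\alpha_n))\le0$. Then $F$ decreases strictly along the segment from $\alpha_n$ to $\alpha_n\pm sv_1(\alpha_n)$. Do the same for $\beta_n$. Each new endpoint is at distance $o(1)$ from one of the two points $\alpha\pm sv_1(\alpha)$. For every non-zero $v$ in the plane spanned by $v_1(\alpha)$ and $v_2(\alpha)$, we have $F(\alpha+v)=F(\alpha)+F(v)<c$. So these two points are joined in $W^\circ$ by two segments through $\alpha+sv_2(\alpha)$. We conclude by ($*$).
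\end{proof}

\subsubsection{Approximation of paths}

\begin{lem}
\label{lem:push}
For $\alpha,\beta\in W^\circ$, the distance $D(\alpha,\beta)$ is the infimum of the costs of the polygonal paths from $\alpha$ to $\beta$ in $W^\circ$.
\end{lem}

\begin{proof}
Let $\gamma$ be a Lipschitz path from $\alpha$ to $\beta$ in $W$. Condition (a) and the negative definiteness in (b) are open conditions. We can thus cut the time interval into finitely many closed intervals $I$, on each of which one of them holds at all points $\gamma_t$, with a fixed $z$ or with fixed $g_1,g_2$.

On each $I$, we construct Lipschitz paths $\gamma^s$ in $W^\circ$ which converge uniformly to $\gamma$ as $s\to0$, with $\limsup\ell(\gamma^s)\le\ell(\gamma|_I)$. This is enough. Indeed, Lemma \ref{lem:local} closes the gaps at the ends of the intervals at a cost $o(1)$. Moreover, a Lipschitz path in the open set $W^\circ$ can be replaced by an inscribed polygon with an arbitrarily small increase of cost.

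In the first case, $\gamma^s_t=(1-s)\gamma_t+s\delta_z$ works, by \eqref{eq:seg}.

In the second case, the maps $t\mapsto v_i(\gamma_t)$ are Lipschitz for $\|\cdot\|$. The real functions $B(v_i(\gamma_t),v_j(\gamma_t))$ and $B(\gamma_t,v_i(\gamma_t))$ are also Lipschitz, being polynomials in integrals of fixed Lipschitz functions against $\gamma_t\otimes\gamma_t$. The Gram-Schmidt process for $-B$ therefore gives Lipschitz paths $e_1(t),e_2(t)$ of measures of mass zero, with uniformly bounded densities with respect to $\gamma_t$, which are orthonormal for $-B$. Let $b:I\to\R^2$ be the Lipschitz curve with coordinates $B(\gamma_t,e_i(t))$. Its image is Lebesgue negligible. For $p\in\R^2\setminus b(I)$ with $|p|<s/2$, we set:
\[
y(t)=s\,\frac{b(t)-p}{|b(t)-p|},\qquad\gamma_t^s=\gamma_t-y_1(t)e_1(t)-y_2(t)e_2(t).
\]
Since $y\cdot b=s|b-p|+y\cdot p>-s^2/2$, we have:
\[
F(\gamma_t^s)=F(\gamma_t)-2\,y(t)\cdot b(t)-s^2<c .
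\]
So for small $s$ the path $\gamma^s$ lies in $W^\circ$, at distance $O(s)$ from $\gamma$. Its speed is at most $|\dot\gamma_t|+C(s+|y'(t)|)$, with $C$ independent of $s$ and $p$.

It remains to choose $p=p(s)$ so that $\int_I|y'|\to0$. We have $|y'|\le s|b'|/|b-p|$. The average of $s/|b(t)-p|$ over the disc $|p|<s/2$ is at most $4$, and it tends to $0$ with $s$ if $b(t)\ne0$. Moreover $b'=0$ almost everywhere on $\{b=0\}$. By dominated convergence, the average over $p$ of $\int_I|y'|$ tends to $0$. A suitable $p(s)$ thus exists.
\end{proof}

\subsubsection{Convergence of the distances}

\begin{lem}
\label{lem:D}
If $\alpha_n,\beta_n\in W_n$ converge to $\alpha,\beta\in W$, then $D_n(\alpha_n,\beta_n)\to D(\alpha,\beta)$ in $[0,\infty]$.
\end{lem}

\begin{proof}
Consider, along a subsequence, paths of bounded cost from $\alpha_n$ to $\beta_n$, parametrized on $[0,1]$ at constant speed. They are uniformly Lipschitz, and by \eqref{eq:D} the function $r_n-H_n$ is bounded away from $0$ on them. A further subsequence converges uniformly to a path in $W$, and the weights converge uniformly as well. The lower semi-continuity of length gives $D(\alpha,\beta)\le\liminf D_n(\alpha_n,\beta_n)$.

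Now let $\theta>0$. By Lemma \ref{lem:local}, $\alpha$ has an open neighborhood $V$ in $\cp(Z)$ such that $V\cap W$ has $D$-diameter at most $\theta$, and $V\cap W_n$ has $D_n$-diameter at most $\theta$ for large $n$. Let $V'$ be such a neighborhood of $\beta$. Pick $\alpha'\in V\cap W^\circ$ and $\beta'\in V'\cap W^\circ$. By Lemma \ref{lem:push} and ($*$):
\[
\limsup D_n(\alpha_n,\beta_n)\le2\theta+D(\alpha',\beta')\le4\theta+D(\alpha,\beta).\qedhere
\]
\end{proof}

\subsubsection{Convergence in the $\dl$ metric}

On the compact set $\{\alpha\in\cp(X);\ F(\alpha)\le c\}$, define $f(\alpha)=D(\delta_\emptyset,\alpha)$ if $H(\alpha)<r$, and $f(\alpha)=\infty$ otherwise. By Lemma \ref{lem:D} and \eqref{eq:D}:
\begin{equation}
\label{eq:f}
f_n(\alpha_n)\to f(\alpha)\ \text{ in }[0,\infty]\quad\text{whenever }\alpha_n\to\alpha .
\end{equation}
For the constant sequence, this shows that the ball $\{f\le s\}$ is weakly compact. As $D$ is continuous on it, it is compact for $D$. The length of a path for $D$ is at most its cost, so $D$ is a length metric. Hence $\Gamma(\cx,a,r)\in\LL$.

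For $s>0$, the set $W^\circ\cap\{f<s\}$ is dense in $\{f\le s\}$, since $D$ is a length metric. With ($*$) and \eqref{eq:f}, this gives $\{f_n\le s\}\to\{f\le s\}$ in the Hausdorff sense in $\cp(Z)$. By \eqref{eq:f} again, the images of $\mu_n$ by $x\mapsto(\delta_x,f_n(\delta_x))$ converge weakly to the image of $\mu$ by $x\mapsto(\delta_x,f(\delta_x))$. So the measures restricted to the balls of radius $s$ converge for all but countably many $s$. For these $s$, the balls converge in $\K$ by Lemmas \ref{lem:cv} and \ref{lem:D}. This proves Proposition \ref{prop:Gamma}. \qed

\subsection{Proof of Theorem \ref{theo:retract}}

We say that $\cx\in\K$ is \emph{$(\eta,r)$-geodesic} if for all $x,y\in X^{(2r)}$ there is a family $(x_t,\ t\in[0,1])$ in $X$, with $x_0=x$ and $x_1=y$, such that:
\begin{equation}
\label{eq:geod}
d(x_t,x_{t'})\le|t-t'|\,d(x,y)+4\eta .
\end{equation}
In that case, $(\cx,a,r)$ is admissible for all $a\ge20\eta$.

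\begin{lem}
\label{lem:limit}
Let $\cx_n\in\K$ be $(\eta_n,r_n)$-geodesic and let $a_n\ge20\eta_n$ be positive. Assume that $a_n\to0$, $\eta_n/a_n\to0$, $r_n\to\infty$, and that $\cx_n$ converges in $\M$ to $\cx\in\LL$. Then $\Gamma_n=\Gamma(\cx_n,a_n,r_n)$ converges to $\cx$.
\end{lem}

\begin{proof}
Fix $s>0$. For large $n$, all the segments below lie in the region where $H_n\le r_n-1$, so that $w_n=1$.

Let $x,y\in X_n^{(s)}$ and $N=\lceil4s/a_n\rceil$. Consecutive points $x_{i/N}$ from \eqref{eq:geod} are at distance at most $a_n$. The polygon through their Dirac masses thus lies in $W_n$, and:
\begin{equation}
\label{eq:dist}
d(x,y)\le D_n(\delta_x,\delta_y)\le d(x,y)+4N\eta_n=d(x,y)+o(1).
\end{equation}
Next, let $\alpha\in\Gamma_n^{(s)}$, and choose $z$ with $B(\alpha,\delta_z)\le a_n^{3/2}$. Jensen's inequality gives $\|\alpha-\delta_z\|\le a_n$. By \eqref{eq:seg} and \eqref{eq:D}:
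\begin{equation}
\label{eq:dense}
D_n(\alpha,\delta_z)\le a_n\qquad\text{and}\qquad|z|\le D_n(\delta_{\emptyset_n},\alpha)+a_n .
\end{equation}

Now take $0<s'<s$ such that the balls of $\cx_n$ with radii $s$ and $s'$ converge. For large $n$, by \eqref{eq:dist}, the map $x\mapsto\delta_x$ sends $X_n^{(s')}$ into $\Gamma_n^{(s)}$ with distortion $o(1)$. Every point of $\Gamma_n^{(s)}$ is within $s-s'+2a_n$ of its image: follow a geodesic to the ball of radius $s'-a_n$ and use \eqref{eq:dense}. The mass of $\Gamma_n^{(s)}$ outside the image is at most $\mu_n(X_n^{(s)}\setminus X_n^{(s')})$. Therefore:
\[
\limsup_n\dc\big(\Gamma_n^{(s)},\cx^{(s')}\big)\le s-s'+\mu\big(X^{(s)}\setminus X^{(s')}\big).
\]
The right-hand side also bounds $\dc(\cx^{(s)},\cx^{(s')})$, since $X$ is geodesic. If the sphere of radius $s$ is $\mu$-negligible, letting $s'$ increase to $s$ gives $\Gamma_n^{(s)}\to\cx^{(s)}$. This covers all but countably many $s$.
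\end{proof}

We now define the retraction. For $\cx\in\M\setminus\LL$, let $\epsilon=\dl(\cx,\LL)\in(0,1]$ and:
\[
r=1+\frac1{20}\log\frac1\epsilon,\qquad\eta=2\epsilon e^{10r}=2e^{10}\sqrt\epsilon,\qquad a=20r\sqrt\eta,\qquad\cx'=\Theta(\cx,20r).
\]
All of these depend continuously on $\cx$, and $\cx'$ has the same ball of radius $10r$ as $\cx$. We claim that $(\cx',a,r)$ is admissible. If $\eta\ge1$, then $a/5\ge4r$, and \eqref{eq:mid} holds with $z=x$.

Assume that $\eta<1$, so that $a\ge20\eta$. Choose $\cy\in\LL$ with $\dl(\cx,\cy)<2\epsilon=\eta e^{-10r}$. There is then $u\ge10r$ with $\dc(\cx^{(u)},\cy^{(u)})<\eta$, and we embed the two balls accordingly. Given $x,y\in X^{(2r)}$, choose $\bar x,\bar y\in Y^{(u)}$ within $\eta$ of them. These points lie in $Y^{(3r)}$, so a geodesic from $\bar x$ to $\bar y$ stays in $Y^{(6r)}$. Moving each of its points by less than $\eta$ gives a family from $x$ to $y$ in $X^{(7r)}$ which satisfies \eqref{eq:geod}. Thus $\cx'$ is $(\eta,r)$-geodesic, and the claim holds.

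We send $\cx\in\M\setminus\LL$ to $\Gamma(\cx',a,r)$, and each element of $\LL$ to itself. By Proposition \ref{prop:Gamma}, this map takes values in $\LL$ and is continuous on the open set $\M\setminus\LL$. Let $\cx_n\in\M\setminus\LL$ converge to $\cx\in\LL$. Then $\epsilon_n\to0$, so $r_n\to\infty$, $\eta_n\to0$, $a_n\to0$, $\eta_n/a_n\to0$ and $\cx_n'\to\cx$ in $\M$. By Lemma \ref{lem:limit}, the images of the $\cx_n$ converge to $\cx$. \qed

\subsection{Proof of Theorem \ref{theo:L} and of Corollary \ref{cor:variants}}

\begin{proof}[Proof of Theorem \ref{theo:L}]
The space $\M$ is an AR by Lemma \ref{lem:M}, and so is $\LL$ by Theorem \ref{theo:retract}.

Let $\cx_n\to\cx$ in $\LL$, with $X$ compact. Choose $s>\max_X|x|$ such that $\cx_n^{(s)}\to\cx$ in $\K$. For large $n$, $X_n$ has no point at distance $s$ from its root, so $X_n=X_n^{(s)}$ by connectedness. Hence $\K\cap\LL$ is open in $\LL$, and $\dc$ and $\dl$ induce the same topology on it. It is contracted by $(X,td,\emptyset,t\mu)$, $t\in[0,1]$, so it is an AR. Remark \ref{rem:star} applies to all three spaces.
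\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variants}]
Replacing the measure by $0$ is a retraction, so (i) follows from Theorems \ref{theo:K} and \ref{theo:L}, Corollary \ref{cor:T} and Remark \ref{rem:star}.

The spaces in (ii) are closed in the space $\K^u$ of unrooted compact spaces with a finite measure, which is Polish \cite[Section 3.2]{Khezeli}. Omitting the factor $Q$ of $\cc$ and the point $q$ in Section \ref{sec:proofK} shows that $\K^u$ is an AR.

If $\cx\in\K^u$ is not a length space, let $\eta>0$ be twice the Gromov-Hausdorff distance from $X$ to the set of compact length spaces, and let $a=20(\eta+\sqrt\eta)$. For any root and any $r\ge1+\diam X$, the space $\cx$ is $(\eta,r)$-geodesic and $w=1$. The paths used for \eqref{eq:dist} and \eqref{eq:dense} show that $D$ is bounded on $W$. Hence $\Gamma(\cx,a,r)$ is compact and, once its root is forgotten, depends neither on $r$ nor on the root of $X$. Along a convergent sequence in $\K^u$ we can choose convergent roots. So Proposition \ref{prop:Gamma} and Lemma \ref{lem:limit} show that this map, extended by the identity, retracts $\K^u$ onto the length spaces.

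A compact real tree has a unique center, that is, a unique minimizer of $x\mapsto\max_yd(x,y)$. By uniqueness, rooting a tree at its center is continuous. This makes the space of unrooted trees a retract of $\K\cap\T$.

The three spaces with finite measures are thus ARs. They retract onto their subspaces with zero measure. They also retract onto those with a probability measure, by \eqref{eq:proba} with $m_X$ in place of $\delta_\emptyset$. It remains to apply Lemma \ref{lem:l2}, using the star made of $N$ segments of length $t$. For trees, we attach the star to the center. In the other cases, we take the product of $X$ with the star, with the sum of the two metrics, and we put the measure on the central copy of $X$. The assumptions are checked as in Remark \ref{rem:star}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} R.~Abraham, J.-F.~Delmas and P.~Hoscheit, A note on the Gromov-Hausdorff-Prokhorov distance between (locally) compact metric measure spaces, \emph{Electron. J. Probab.} 18 (2013), no.~14; arXiv:1202.5464.

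\bibitem{AMMW} H.~Adams, F.~M\'emoli, M.~Moy and Q.~Wang, The persistent topology of optimal transport based metric thickenings, \emph{Algebr. Geom. Topol.} 24 (2024), 393--447.

\bibitem{Anderson} R.~D.~Anderson, On topological infinite deficiency, \emph{Michigan Math. J.} 14 (1967), 365--383.

\bibitem{Antonyan} S.~A.~Antonyan, Retraction properties of an orbit space, \emph{Math. USSR-Sb.} 65 (1990), 305--321.

\bibitem{EPW} S.~N.~Evans, J.~Pitman and A.~Winter, Rayleigh processes, real trees, and root growth with re-grafting, \emph{Probab. Theory Related Fields} 134 (2006), 81--126.

\bibitem{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter, Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees), \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem{GromovH} M.~Gromov, Hyperbolic groups, in \emph{Essays in group theory}, Springer, 1987, 75--263.

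\bibitem{Gromov} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{Hu} S.-T.~Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem{IshikiC} Y.~Ishiki, Continua in the Gromov--Hausdorff space, arXiv:2111.08199.

\bibitem{IshikiT} Y.~Ishiki, Metric trees in the Gromov--Hausdorff space, arXiv:2112.05345.

\bibitem{Ishiki} Y.~Ishiki, The topology of Gromov--Hausdorff space, arXiv:2609.09639.

\bibitem{KNS1} D.~Kazukawa, H.~Nakajima and T.~Shioya, Topological aspects of the space of metric measure spaces, arXiv:2304.06878.

\bibitem{KNS2} D.~Kazukawa, H.~Nakajima and T.~Shioya, Principal bundle structure of the space of metric measure spaces, arXiv:2304.06880.

\bibitem{Khezeli} A.~Khezeli, Metrization of the Gromov-Hausdorff (-Prokhorov) topology for boundedly-compact metric spaces, \emph{Stochastic Process. Appl.} 130 (2020), 3842--3864; arXiv:1901.06544.

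\bibitem{Lohr} W.~L\"ohr, Equivalence of Gromov-Prohorov- and Gromov's $\underline\square_\lambda$-metric on the space of metric measure spaces, \emph{Electron. Commun. Probab.} 18 (2013), no.~17.

\bibitem{MOS} C.~Maria, S.~Oudot and E.~Solomon, Intrinsic topological transforms via the distance kernel embedding, in \emph{36th International Symposium on Computational Geometry}, 2020.

\bibitem{Miermont} G.~Miermont, Tessellations of random maps of arbitrary genus, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 725--781.

\bibitem{Noda} R.~Noda, Metrization of Gromov-Hausdorff-type topologies on boundedly-compact metric spaces, arXiv:2404.19681.

\bibitem{Tor} H.~Toru\'nczyk, Characterizing Hilbert space topology, \emph{Fund. Math.} 111 (1981), 247--262; correction in \emph{Fund. Math.} 125 (1985), 89--93.

\end{thebibliography}

\end{document}
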